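# Unique Solutions of Recursive Equations in the Presence of Lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek proved that guarded recursive specifications have unique solutions up to bisimilarity in the ready simulation format, which forbids lookahead. We extend this theorem to all well-founded ntyft/ntyxt rules, allowing unbounded lookahead, negative premises and infinite branching. Guardedness is replaced by a weaker condition, *groundedness*. We give a numerical test for it, and show that for pure positive rules it is necessary for a robust form of uniqueness. We also obtain unique solutions up to branching, η-, delay and weak bisimilarity. Finally, we show that bisimilarity is not a full congruence for unrestricted recursion, even in the GSOS format. This answers a question left open in 2017.

## 1. Introduction

### Previous results

The Recursive Specification Principle (RSP) says that guarded equations have at most one solution. It goes back to Milner [12] for CCS and to Baeten, Bergstra and Klop [1] for ACP. Milius, Moss and Schwencke [11] prove unique-solution theorems for abstract GSOS rules. The most general rule-format result known to me is the following.

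> **Van Glabbeek [9, Theorem 2].** Take a transition system specification (TSS) in the ready simulation format with recursion, that is, ntyft/ntyxt without lookahead. If $S$ is guarded, $P\sqsubseteq S[P]$ and $S[Q]\sqsubseteq Q$, then $P\sqsubseteq Q$.

Here $\sqsubseteq$ is the bisimulation preorder. Lookahead is excluded in [9] because it can undo a guard, and branching bisimilarity is left as future work.

For weak bisimilarity, Durier, Hirschkoff and Sangiorgi [4], following Roscoe, prove uniqueness under congruence and divergence hypotheses. Their results cover GSOS languages. They point out that the analogous theorems fail with lookahead.

A related question is whether bisimilarity is a *full* precongruence: if $S[P]\sqsubseteq S'[P]$ for all $P$, does $\langle X|S\rangle\sqsubseteq\langle X|S'\rangle$ follow? This holds for positive rules [8], and for guarded recursion without lookahead [9, Theorem 3]. Both papers leave the general case open, even for GSOS rules.

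### New results

* **Theorem A.** RSP holds, in the inequational form above, for every *grounded* specification over well-founded ntyft/ntyxt rules. Bisimilarity is a full precongruence for grounded recursion.
* **Theorem B.** A specification is grounded if an associated system of equations over $\mathbb N\cup\{\infty\}$ has only the solution $\infty$. Every specification that is guarded in the sense of [9] passes this test. So Theorem A strictly generalises [9, Theorems 2 and 3].
* **Theorem C.** For pure positive rules, groundedness is *equivalent* to uniqueness of solutions after an exception-propagating action is added.
* **Theorem D.** A variant of the numerical test gives RSP for branching, η-, delay and weak bisimilarity, with lookahead, under a congruence hypothesis.
* **Theorem E.** Bisimilarity is not a full congruence in the GSOS format. There is a counterexample with seven rules, and an infinitary one whose semantics is two-valued.

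Premises and targets of our rules may contain recursive calls, an extension conjectured in a footnote of [9].

Three ideas are borrowed. The induction in Lemma 1 follows the congruence proofs of [10, 8]. The numerical test adapts production moduli from the theory of streams [13, 5]. The proof of Theorem D adapts the unfolding argument of [4].

## 2. Setting

**Terms.** Terms over a signature $\Sigma$ are built from variables, operators of finite arity, and recursive calls $\langle Z|U\rangle$. Here $U=\{Y=U_Y\mid Y\in W\}$ is a possibly infinite system that binds the variables in $W$, and $Z\in W$. A *process* is a closed term. The *unfolding* of a closed call $k=\langle Z|U\rangle$ is
$$k^\circ=U_Z[\langle Y|U\rangle/Y]_{Y\in W}.$$
We only substitute closed terms, so bound variables never need renaming.

**Rules.** Fix a set $A$ of actions. A TSS consists of the *recursion rules* (from $k^\circ\xrightarrow{a}p$ infer $k\xrightarrow{a}p$) and a set of rules
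$$
\frac{\{u_\xi\xrightarrow{a_\xi}y_\xi\mid \xi<\gamma\}\ \cup\ \{v_j\overset{b_j}{\nrightarrow}\}_j}{s\xrightarrow{a}t}\tag{R}
$$
subject to the following conditions.

* The source $s$ is a variable, or $f(x_1,\dots,x_n)$ with distinct variables $x_i$.
* $\gamma$ is an ordinal, and the $y_\xi$ are distinct variables not occurring in $s$.
* $y_\zeta$ is not free in $u_\xi$ when $\zeta\ge\xi$.

The enumeration of the premises is part of the rule. Free variables of the rule other than the source variables and the $y_\xi$ are called *idle*. The rule has *lookahead* if some $y_\zeta$ is free in some $u_\xi$ or $v_j$.

These are the well-founded ntyft/ntyxt rules. Well-foundedness, the third condition, is the classical side condition of [10]. It holds automatically without lookahead. By [7], every recursion-free ntyft/ntyxt system is equivalent to a well-founded one.

**Semantics.** We use the well-founded semantics, as in [8, 9]. For a set $T$ of transitions, let $\Phi(T)$ be the set of transitions that have a well-founded derivation by closed rule instances whose negative premises hold in $T$. For ordinals $\lambda$ put
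$$PT_\lambda=\Phi\Big(\bigcup_{\kappa<\lambda}CT_\kappa\Big),\qquad CT_\lambda=\Phi(PT_\lambda).$$
The $CT_\lambda$ increase, the $PT_\lambda$ decrease, and $CT_\lambda\subseteq PT_\lambda$ [8, Lemma 1]. Their eventual values $CT$ and $PT$ satisfy $CT=\Phi(PT)$ and $PT=\Phi(CT)$.

We write $\xrightarrow{a}$ for the *certain* transitions $CT$ and $\overset{a}{\dashrightarrow}$ for the *possible* transitions $PT$. The TSS is *complete* if $CT=PT$.

A relation $B$ is a *bisimulation* if $p\,B\,q$ implies:

* if $p\xrightarrow{a}p'$, then $q\xrightarrow{a}q'$ for some $q'$ with $p'\,B\,q'$;
* if $q\overset{a}{\dashrightarrow}q'$, then $p\overset{a}{\dashrightarrow}p'$ for some $p'$ with $p'\,B\,q'$.

The largest bisimulation is a preorder $\sqsubseteq$, with kernel $\equiv$. In a complete TSS both are ordinary bisimilarity.

**Specifications.** Let $S=\{X=S_X\mid X\in V\}$ have all its free variables in $V$, the set of *unknowns*. For a $V$-tuple $P$ of processes, $S[P]$ is the tuple $(S_X[P])_{X\in V}$. Relations extend to tuples componentwise. A *solution* is a tuple with $P\equiv S[P]$. Specifications with parameters and open solutions reduce to this case by taking closed instances, as in [9].

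## 3. Symbolic execution

A *name system* is a set $N$ of fresh constants, called *names*, together with steps $\nu\overset{a}{\leadsto}\nu'$ between them. An *expression* is a closed term over $\Sigma\cup N$. A *valuation* of a rule (R) is a map $\rho$ from its variables to expressions such that idle variables are mapped to processes and $s[\rho]$ is not a name.

Extend $\leadsto$ to the least relation on expressions such that:

* if $k^\circ\overset{a}{\leadsto}E$ for a recursive call $k$, then $k\overset{a}{\leadsto}E$;
* if $\rho$ is a valuation of (R) and $u_\xi[\rho]\overset{a_\xi}{\leadsto}\rho(y_\xi)$ for all $\xi<\gamma$, then $s[\rho]\overset{a}{\leadsto}t[\rho]$.

Negative premises are ignored here, and names acquire no new steps.

The *query relation* $\succ$ records which expressions are inspected. It consists of the following pairs, for all calls $k$, rules (R) and valuations $\rho$:

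* $k\succ k^\circ$;
* $s[\rho]\succ u_\xi[\rho]$, provided $u_\zeta[\rho]\overset{a_\zeta}{\leadsto}\rho(y_\zeta)$ for all $\zeta<\xi$;
* $s[\rho]\succ v_j[\rho]$, provided the same holds for all $\zeta<\gamma$.

An expression $E$ *consults* a name $\nu$ if $E\succ^*\nu$. A name consults only itself.

Suppose each name $\nu$ carries a binary relation $R_\nu$ on processes. Write $p\,R_E\,q$ if one can choose a pair in $R_\nu$ for each occurrence of each name $\nu$ in $E$, so that filling in the left components gives $p$ and filling in the right components gives $q$. Different occurrences may use different pairs. Since the inserted terms are closed, we have:

**(F1)** If $u$ is a $\Sigma$-term and $\sigma(x)\,R_{\rho(x)}\,\theta(x)$ for its free variables $x$, then $u[\sigma]\,R_{u[\rho]}\,u[\theta]$.

**(F2)** If $p\,R_E\,q$ and $E$ is not a name, then $p$, $q$ and $E$ have the same outermost construct. If it is an operator, their arguments satisfy $p_i\,R_{E_i}\,q_i$. If it is a recursive call, then $p^\circ\,R_{E^\circ}\,q^\circ$.

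Call $E$ *sound* if, whenever $p\,R_E\,q$:

1. if $p\xrightarrow{a}p'$, there are $E',q'$ with $E\overset{a}{\leadsto}E'$, $q\xrightarrow{a}q'$ and $p'\,R_{E'}\,q'$;
2. if $q\overset{a}{\dashrightarrow}q'$, there are $E',p'$ with $E\overset{a}{\leadsto}E'$, $p\overset{a}{\dashrightarrow}p'$ and $p'\,R_{E'}\,q'$.

**Lemma 1 (Transfer).** An expression that consults only sound names is sound.

*Proof.* Let $\mathcal K$ be the set of such expressions. It is closed under $\succ$.

Let $(1_\lambda)$ be clause 1 with the transition of $p$ assumed to lie in $CT_\lambda$. Let $(2_\lambda)$ be clause 2 with the transition of $p$ only required to lie in $PT_\lambda$. We prove $(2_\lambda)$ and then $(1_\lambda)$, for all $E\in\mathcal K$, by induction on $\lambda$. For large $\lambda$ this is the lemma.

For $(2_\lambda)$, use an inner induction on the derivation of $q\overset{a}{\dashrightarrow}q'$ in $\Phi(CT)$.

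*Case 1: $E$ is a name.* Then $E$ is sound, and $PT\subseteq PT_\lambda$.

*Case 2: $E$ is not a name and the last rule is a recursion rule.* By (F2), $p^\circ\,R_{E^\circ}\,q^\circ$, and $E^\circ\in\mathcal K$. Apply the inner hypothesis, followed by the recursion rule and its symbolic counterpart.

*Case 3: $E$ is not a name and the last rule is (R), instantiated by $\theta$.* We build a valuation $\rho$ and a closed substitution $\sigma$ with $\sigma(x)\,R_{\rho(x)}\,\theta(x)$ for every variable $x$ of the rule.

On the source variables, choose them so that $s[\rho]=E$ and $s[\sigma]=p$. This is trivial if $s$ is a variable, and possible by (F2) otherwise. On idle variables, let both agree with $\theta$.

The $y_\xi$ are treated by transfinite recursion. Suppose that for all $\zeta<\xi$ we have chosen values with
$$u_\zeta[\rho]\overset{a_\zeta}{\leadsto}\rho(y_\zeta),\qquad (u_\zeta[\sigma],a_\zeta,\sigma(y_\zeta))\in PT_\lambda,\qquad \sigma(y_\zeta)\,R_{\rho(y_\zeta)}\,\theta(y_\zeta).$$
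All free variables of $u_\xi$ now have values, and $E\succ u_\xi[\rho]$. Thus $u_\xi[\rho]\in\mathcal K$. By (F1), the inner hypothesis applies to the premise $u_\xi[\theta]\overset{a_\xi}{\dashrightarrow}\theta(y_\xi)$. It supplies $\rho(y_\xi)$ and $\sigma(y_\xi)$ with the three properties.

Now consider a negative premise. We have $E\succ v_j[\rho]$, so $v_j[\rho]\in\mathcal K$. The process $v_j[\theta]$ has no $b_j$-transition in $CT$. By (F1) and $(1_\kappa)$, the process $v_j[\sigma]$ has none in $CT_\kappa$ for any $\kappa<\lambda$.

The rule therefore yields $(p,a,t[\sigma])\in PT_\lambda$. Moreover $E\overset{a}{\leadsto}t[\rho]$, and $t[\sigma]\,R_{t[\rho]}\,t[\theta]=q'$ by (F1). This proves $(2_\lambda)$.

For $(1_\lambda)$, use induction on the derivation of the transition of $p$ in $\Phi(PT_\lambda)$. The same three cases apply with the two sides exchanged, and the transitions constructed now lie in $CT$. Case 1 uses $CT_\lambda\subseteq CT$. In Case 3, $\sigma$ is given and $\rho,\theta$ are constructed. For a negative premise, $v_j[\sigma]$ has no $b_j$-transition in $PT_\lambda$, so by $(2_\lambda)$ the process $v_j[\theta]$ has none in $PT$. The rule therefore yields a transition of $q$ in $\Phi(PT)=CT$. ∎

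The next two facts appear in [8, 9] for recursion-free rules. We derive them in our setting.

**Lemma 2.**

(a) If $R_\nu\subseteq{\sqsubseteq}$ for all names, then $R_E\subseteq{\sqsubseteq}$ for all expressions. That is, replacing closed subterms by $\sqsubseteq$-larger ones gives a $\sqsubseteq$-larger process.

(b) $k\equiv k^\circ$ for every process $k$ that is a recursive call.

*Proof.* (a) It suffices to consider one name $*$, with $R_*={\sqsubseteq}$ and $*\overset{a}{\leadsto}*$ for all $a$. This name is sound. By Lemma 1, $\bigcup_E R_E$ is a bisimulation.

(b) Take one name $*$ with $R_*=\{(k,k^\circ),(k^\circ,k)\}$. Repeat the proof of Lemma 1 for all expressions, dropping all requirements on $\leadsto$. Only the case $E=*$ needs a new argument.

If the last rule has a variable as its source, the construction of Case 3 applies. Otherwise the given transition either leaves $k^\circ$, or leaves $k$ and is derived by the recursion rule. Either way, the other process has the required transition with the same target $r$, and $r\,R_r\,r$. Hence $\bigcup_E R_E$ is again a bisimulation. ∎

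## 4. The main theorem

With lookahead, a rule can inspect later states of an unknown. We therefore give a name to every such state.

Regard the unknowns of $S$ as names, and put $\operatorname{body}(X)=S_X$. The *state system* of $S$ is the least name system containing $V$ with the following property:

> If $\nu$ is a name and $\operatorname{body}(\nu)\overset{a}{\leadsto}E$, then the triple $\nu'=(\nu,a,E)$ is a name, with $\operatorname{body}(\nu')=E$ and $\nu\overset{a}{\leadsto}\nu'$.

It exists because symbolic steps depend monotonically on the name system, and the formal nested triples form a set. Its names are called *states*. Each state is reached from exactly one unknown, along exactly one path.

**Definition.** Write $\nu\rhd\mu$ if $\operatorname{body}(\nu)$ consults $\mu$. The specification $S$ is **grounded** if there is no infinite chain of states $\nu_0\rhd\nu_1\rhd\cdots$.

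**Theorem A.** Let $S$ be grounded.

1. If $P\sqsubseteq S[P]$ and $S[Q]\sqsubseteq Q$, then $P\sqsubseteq Q$.
2. The tuple $K=(\langle X|S\rangle)_{X\in V}$ is the unique solution of $S$ up to $\equiv$.
3. Let $S'$ be any specification with the same unknowns, and let $K'=(\langle X|S'\rangle)_{X\in V}$. If $S[P]\sqsubseteq S'[P]$ for all $P$, then $K\sqsubseteq K'$. The same holds with $\sqsupseteq$ in place of $\sqsubseteq$.

*Proof.* (1) Extend $P$ to all states by structural recursion: $P_{(\nu,a,E)}=E[P]$, where $E[P]$ replaces each state $\mu$ in $E$ by $P_\mu$. Extend $Q$ likewise. For every state $\nu$,
$$P_\nu\sqsubseteq\operatorname{body}(\nu)[P],\qquad \operatorname{body}(\nu)[Q]\sqsubseteq Q_\nu .\tag{4.1}$$
For unknowns this is the hypothesis, and for other states these are equalities.

Define $p\,R_\nu\,q$ to mean $p\sqsubseteq P_\nu$ and $Q_\nu\sqsubseteq q$. Then $E[P]\,R_E\,E[Q]$ for every expression $E$. By Lemma 2(a),
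$$p\,R_E\,q\quad\text{implies}\quad p\sqsubseteq E[P]\ \text{ and }\ E[Q]\sqsubseteq q.\tag{4.2}$$

We show by well-founded induction on $\rhd$ that every state $\nu$ is sound. Let $B=\operatorname{body}(\nu)$. By the induction hypothesis and Lemma 1, $B$ is sound. Let $p\,R_\nu\,q$. By (4.1),
$$p\ \sqsubseteq\ B[P]\ \ R_B\ \ B[Q]\ \sqsubseteq\ q .$$

A certain $a$-transition of $p$ can be passed through this chain from left to right. A possible $a$-transition of $q$ can be passed from right to left. In both cases we obtain a matching transition of the same kind, a step $B\overset{a}{\leadsto}E$, and targets
$$p'\ \sqsubseteq\ p''\ \ R_E\ \ q''\ \sqsubseteq\ q'.$$
Put $\nu'=(\nu,a,E)$. Then $\nu\overset{a}{\leadsto}\nu'$, and (4.2) gives $p'\,R_{\nu'}\,q'$. So $\nu$ is sound.

Steps from states lead to states. Hence $\bigcup_\nu R_\nu$ is a bisimulation, and it contains every pair $(P_X,Q_X)$.

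(2) $K$ is a solution by Lemma 2(b). Uniqueness follows from (1).

(3) We have $K\sqsubseteq S[K]$ and $S[K']\sqsubseteq S'[K']\equiv K'$, so (1) applies. In the reversed case, use $K'\equiv S'[K']\sqsubseteq S[K']$ and $S[K]\sqsubseteq K$. ∎

**Example (unbounded lookahead).** Add to prefixing and choice the operator "eventually $b$":
$$\frac{x\xrightarrow{b}y}{\mathrm{ev}(x)\xrightarrow{b}0}\qquad\qquad \frac{x\xrightarrow{a}y\quad \mathrm{ev}(y)\xrightarrow{b}z}{\mathrm{ev}(x)\xrightarrow{b}0}.$$
The equation $X=a.\mathrm{ev}(X)$ has the two solutions $a.0$ and $a.b.0$.

In contrast, $X=a.X+c.\mathrm{ev}(X)$ is grounded. Its states are $\nu_k$, reached by $a^k$, and $\mu_k$, reached by $a^kc$. The only dependencies are $\nu_{k+1}\rhd\nu_k$, $\mu_{k+1}\rhd\mu_k$ and $\mu_0\rhd\nu_k$, for $k\in\mathbb N$. Its solution is therefore unique, although $\mu_0$ depends on infinitely many states.

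## 5. A numerical test

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. Subtraction is truncated at $0$, and $\infty-k=\infty$.

An *interpretation* gives each action a cost $|a|\in\mathbb N$. It gives each $n$-ary operator a monotone *modulus* $\hat f:\overline{\mathbb N}^n\to\overline{\mathbb N}$ with $\hat f(\infty,\dots,\infty)=\infty$. Informally, $\hat f$ says to what depth the result is known, given the depths to which the arguments are known.

For an assignment $D$ of values to variables and names, define $\|u\|_D$ by evaluating each operator $f$ as $\hat f$. The value of $\langle Z|U\rangle$ is the $Z$-component of the greatest fixed point of the monotone map defined by the bodies of $U$.

By structural induction, evaluation is monotone and commutes with substitution, and every process has value $\infty$. Consequently $\|k\|_D=\|k^\circ\|_D$.

An assignment $D$ to the source variables of a rule (R) *induces* an assignment to all its variables: idle variables get $\infty$, and recursively $D(y_\xi)=\|u_\xi\|_D-|a_\xi|$. The interpretation is **valid** if every rule satisfies, for every induced assignment with $\|s\|_D\ge1$,
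$$\|u_\xi\|_D\ge1\ \text{ for all }\xi,\qquad \|v_j\|_D\ge1\ \text{ for all }j,\qquad \|t\|_D\ge\|s\|_D-|a|.$$
Validity is checked rule by rule and does not involve $S$.

A specification defines a monotone map $\hat S$ on $\overline{\mathbb N}^V$ by $\hat S(D)(X)=\|S_X\|_D$. Put
$$D_\alpha=\sup_{\beta<\alpha}\hat S(D_\beta).$$
This sequence starts at $0$ and increases to the least fixed point of $\hat S$. Call $S$ **numerically guarded** if, for some valid interpretation, the constant $\infty$ is the only fixed point of $\hat S$.

**Theorem B.**

1. Numerically guarded specifications are grounded.
2. In a TSS without lookahead, every specification that is guarded in the sense of [9] is numerically guarded.

**Lemma 3.** Fix a valid interpretation and a name system. Let $D$ satisfy $D(\nu')\ge D(\nu)-|a|$ whenever $\nu\overset{a}{\leadsto}\nu'$. Then:

(i) $E\overset{a}{\leadsto}E'$ implies $\|E'\|_D\ge\|E\|_D-|a|$;

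(ii) if $\|E\|_D\ge1$ and $E$ consults $\mu$, then $D(\mu)\ge1$.

*Proof.* Let $\rho$ be a valuation of (R). Let $D'$ be induced by the values $\|\rho(x)\|_D$ of the source variables. Fix $\xi\le\gamma$, and suppose that the steps $u_\zeta[\rho]\overset{a_\zeta}{\leadsto}\rho(y_\zeta)$ exist and satisfy (i) for all $\zeta<\xi$. Induction on $\zeta<\xi$ gives
$$\|\rho(y_\zeta)\|_D\ \ge\ \|u_\zeta[\rho]\|_D-|a_\zeta|\ \ge\ \|u_\zeta\|_{D'}-|a_\zeta|\ =\ D'(y_\zeta).$$
Hence
$$\|w[\rho]\|_D\ge\|w\|_{D'}\tag{5.1}$$
holds for $w=u_\xi$ if $\xi<\gamma$, and for $w=v_j$ and $w=t$ if $\xi=\gamma$. Also $\|s[\rho]\|_D=\|s\|_{D'}$.

We prove (i) by induction on the symbolic derivation. It is trivial if $\|E\|_D=0$. For names it is the hypothesis. For the recursion clause use $\|k\|_D=\|k^\circ\|_D$. For (R) use validity and (5.1) with $w=t$.

Given (i), validity and (5.1) show that $E\succ E'$ and $\|E\|_D\ge1$ imply $\|E'\|_D\ge1$. This proves (ii). ∎

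*Proof of Theorem B(1).* Let the state $\nu$ be reached from the unknown $X_\nu$ by a path of total cost $k_\nu$. Extend any $D\in\overline{\mathbb N}^V$ to states by $D(\nu)=D(X_\nu)-k_\nu$. This extension satisfies the hypothesis of Lemma 3. Applying (i) to the bodies along the path to $\nu$ gives
$$\|\operatorname{body}(\nu)\|_D\ \ge\ \hat S(D)(X_\nu)-k_\nu .$$

Let the rank of $\nu$ be the least $\alpha$ with $\hat S(D_\alpha)(X_\nu)>k_\nu$. It exists because the $D_\alpha$ reach $\infty$.

Suppose $\nu$ has rank $\alpha$ and $\nu\rhd\mu$. Then $\|\operatorname{body}(\nu)\|_{D_\alpha}\ge1$, so (ii) gives $D_\alpha(X_\mu)>k_\mu$. By the definition of $D_\alpha$, some $\beta<\alpha$ has $\hat S(D_\beta)(X_\mu)>k_\mu$. Thus ranks strictly decrease along $\rhd$. ∎

*Proof of Theorem B(2).* We recall the definition from [9]. Certain argument positions of operators are *guarding*, and an occurrence is *guarded* if it lies inside a guarding argument. In each rule, a source variable in a guarding position may occur only guarded in the left-hand sides of premises. A specification is guarded if repeatedly substituting bodies for unknowns makes all occurrences of unknowns in the bodies guarded.

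Give all actions cost $1$. Put $\hat f(n_1,\dots,n_r)=\min_i(n_i+\varepsilon_i)$, where $\varepsilon_i=1$ if position $i$ is guarding and $\varepsilon_i=0$ otherwise. We claim, for $n\in\mathbb N$:

> $(*)$ If all free variables of $u$ have value at least $n-1$, and those with an unguarded occurrence have value at least $n$, then $\|u\|\ge n$.

Use induction on $u$, for all $n$ at once. Variables are immediate. For an operator, apply the hypothesis with $n-1$ to guarding arguments and with $n$ to the others. For a recursive call, give its bound variables the value $n$. All bodies then have value at least $n$, and hence so does the greatest fixed point.

To check validity, suppose $\|s\|_D\ge n\ge1$ with $n$ finite. Source variables in guarding positions have value at least $n-1$, and the other source variables have value at least $n$. There is no lookahead, so $(*)$ gives value at least $n$ to all left-hand sides of premises. Every variable of the rule thus has value at least $n-1$. By $(*)$, so does $t$. As $n$ was arbitrary, the interpretation is valid.

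Finally, suppose a fixed point of $\hat S$ has finite minimum $m$, attained at $X$. By $(*)$ with $n=m+1$, some unknown of value $m$ occurs unguarded in $S_X$. Repeating this gives an infinite sequence $X_0,X_1,\dots$ with $X_{i+1}$ unguarded in $S_{X_i}$. Every term obtained from $S_{X_0}$ by substituting bodies then contains some $X_i$ unguarded. So $S$ is not guarded. ∎

**Example.** With unit costs, the following interpretation is valid. Here $e$ ranges over actions, and $>$ is a priority order.

| Operator | Rules | Modulus |
|---|---|---|
| $e.x$ | standard | $n+1$ |
| $x+y$ | standard | $\min(m,n)$ |
| $\mathrm{tl}(x)$ | $\mathrm{tl}(x)\xrightarrow{e}z$ if $x\xrightarrow{a}y$ and $y\xrightarrow{e}z$ | $n-1$ |
| $\mathrm{zip}(x,y)$ | $\mathrm{zip}(x,y)\xrightarrow{e}\mathrm{zip}(y,x')$ if $x\xrightarrow{e}x'$ | $\min(2m,2n+1)$ |
| $\mathrm{pr}(x)$ | $\mathrm{pr}(x)\xrightarrow{e}\mathrm{pr}(x')$ if $x\xrightarrow{e}x'$ and $x\overset{d}{\nrightarrow}$ for all $d>e$ | $n$ |

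The equation $X=\mathrm{tl}(a.X)$, which led [9] to exclude lookahead, has $\hat S(n)=n$ and is correctly rejected. The equation
$$X=a.\mathrm{zip}\big(X,\mathrm{pr}(\mathrm{tl}(X))\big)+b.X$$
recurses through both lookahead and negative premises. It has $\hat S(n)=n+1$, so its solution is unique.

## 6. Groundedness is exact for pure positive rules

In this section the TSS $\mathcal T$ is *pure and positive*: its rules (R) have no negative premises, no idle variables and no variable sources.

Add a fresh action $\#$, thought of as an exception that is passed on by whoever inspects it. Formally, extend the recursion rules to $\#$, and for every rule (R) and every $\xi<\gamma$ add
$$\frac{\{u_\zeta\xrightarrow{a_\zeta}y_\zeta\mid\zeta<\xi\}\qquad u_\xi\xrightarrow{\#}y_\xi}{s\xrightarrow{\#}y_\xi}.$$
For a labelled transition system $L$ over $A\cup\{\#\}$, also add its vertices as constants and its transitions as axioms. Call the result $\mathcal T^\#_L$.

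**Theorem C.** $S$ is grounded in $\mathcal T$ if and only if it has a unique solution up to bisimilarity in $\mathcal T^\#_L$ for every $L$.

*Proof.* Let $N$ be the state system of $S$ in $\mathcal T$.

Suppose $S$ is grounded. By induction on symbolic derivations, an expression over $\Sigma\cup N$ has the same steps in $\mathcal T^\#_L$ as in $\mathcal T$. Indeed, no constant of $L$ can be introduced, since there are no idle variables, and so no $\#$-step is derivable. The new rules also add no queries. Thus the state system and $\rhd$ are unchanged, and Theorem A applies.

Suppose $S$ is not grounded. Call a state *bad* if it starts an infinite $\rhd$-chain. Let $L$ consist of two copies $\{\nu^0\}$ and $\{\nu^1\}$ of $N$ with its steps, a vertex $\bullet$ without transitions, and a transition $\nu^1\xrightarrow{\#}\bullet$ for every bad $\nu$. Let $E^i$ be the process obtained from an expression $E$ by replacing each $\nu$ by $\nu^i$.

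For $a\in A$, the $a$-transitions of $E^i$ are exactly the transitions $E^i\xrightarrow{a}F^i$ with $E\overset{a}{\leadsto}F$. Both inclusions follow by induction on derivations: only axioms apply to $\nu^i$, and every variable of a rule gets its value from the source or from a premise.

A derivation of a $\#$-transition of $E^i$ therefore follows a $\succ$-chain from $E$ to an axiom, and every such chain gives a derivation. So $E^0$ has no $\#$-transition. The process $E^1$ has one exactly when $E$ consults a bad state, and its target is then $\bullet$.

A state is bad exactly when its body consults a bad state. It follows that the pairs $(\nu^i,\operatorname{body}(\nu)^i)$, together with $(\bullet,\bullet)$, form a bisimulation. Hence $(X^0)_{X\in V}$ and $(X^1)_{X\in V}$ are both solutions. Some $X^1$ can reach a $\#$-transition, whereas $X^0$ cannot. ∎

So for these rules, every sufficient condition for RSP that is preserved under passing to $\mathcal T^\#_L$ implies groundedness.

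## 7. Branching and weak bisimilarity

Let $\tau\in A$ be the internal action, and consider the transition system of certain transitions. Write $\Rightarrow$ for a finite sequence of $\tau$-steps. Write $\xrightarrow{(a)}$ for an $a$-step, or possibly no step when $a=\tau$. An *$a$-path* has the form
$$q\Rightarrow q_1\xrightarrow{(a)}q_2\Rightarrow q_3 .$$

Fix $J\subseteq\{1,2,3\}$ with $3\in J$. A symmetric relation $B$ is a *$J$-bisimulation* if $p\,B\,q$ and $p\xrightarrow{a}p'$ imply that $q$ has an $a$-path with $p_j\,B\,q_j$ for $j\in J$, where $p_1=p$ and $p_2=p_3=p'$. Let $\approx$ be the largest one. The choices $\{3\}$, $\{1,3\}$, $\{2,3\}$ and $\{1,2,3\}$ give weak, η-, delay and branching bisimilarity (see [2] for this form of the last). Matching steps one at a time gives:

**(T)** Let $p\approx q$. Each path $p\Rightarrow p'$ has a counterpart $q\Rightarrow q'\approx p'$. Each $a$-path from $p$ has a counterpart from $q$ with $p_j\approx q_j$ for $j\in J$.

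In this section the names are just the unknowns, with no steps. Call an expression *autonomous* if it consults no name. Form a graph $G_S$ as follows, keeping only the vertices reachable from $V$:

* an autonomous $E$ has its symbolic steps as outgoing edges;
* any other $E$ has a single *unfolding edge* to $E[S]$, obtained by replacing each unknown by its body.

Call $S$ **$\tau$-grounded** if every path in $G_S$ with infinitely many unfolding edges also has infinitely many edges labelled by actions other than $\tau$.

An equivalence $\simeq$ on processes is a *lean congruence* if $P\simeq Q$ implies $E[P]\simeq E[Q]$ for all $E$ [8].

**Theorem D.**

1. If some valid interpretation has $|\tau|=0$ and $D_\omega=\infty$, then $S$ is $\tau$-grounded.
2. Let $S$ be $\tau$-grounded, and let ${\simeq}\subseteq{\approx}$ be a lean congruence. If $P\simeq S[P]$ and $Q\simeq S[Q]$, then $P\approx Q$. If $\simeq$ is the rooted version of $\approx$, then $P\simeq Q$.

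*Proof.* (1) Suppose $E$ is reached from $X$ by a path with $k$ unfolding edges and action cost $m$. We have $\|F[S]\|_D=\|F\|_{\hat S(D)}$ for all $F$. With Lemma 3(i), induction along the path gives
$$\|E\|_D\ge \hat S^k(D)(X)-m\quad\text{for all }D.$$
In particular $\|E\|_0\ge D_k(X)-m$. On a path with finitely many visible actions, $m$ is bounded, so this value is positive once $k$ is large. By Lemma 3(ii), $E$ is then autonomous, and no further unfolding occurs.

(2) Take $R_X=\{(P_X,Q_X)\}$, so that $R_E=\{(E[P],E[Q])\}$. Autonomous expressions are sound by Lemma 1. The same holds with $P$ and $Q$ exchanged.

Let $L$ be obtained from $G_S$ by labelling the unfolding edges $\tau$, and keeping an edge $E\overset{a}{\leadsto}E'$ only if both $E[P]\xrightarrow{a}E'[P]$ and $E[Q]\xrightarrow{a}E'[Q]$. Then:

(a) For an autonomous vertex $E$, the transitions of $E[P]$ are exactly the instances of the $L$-edges from $E$. This follows from soundness.

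(b) For an unfolding edge from $E$ to $E'$, we have $E[P]\simeq E'[P]$. This follows from lean congruence.

Both facts also hold for $Q$. We show that the symmetric closure of
$$B=\{(E,p)\mid E\text{ a vertex of }L,\ E[P]\approx p\}$$
is a $J$-bisimulation on the disjoint union of $L$ and the processes. By symmetry this gives $P_X\approx X\approx Q_X$.

Let $E\,B\,p$. An unfolding edge from $E$ is matched by the empty path, by (b). Any other edge is matched using (a) and $E[P]\approx p$.

Conversely, let $p\xrightarrow{a}p'$. Then $E[P]$ has a matching $a$-path. We walk through $L$, starting at $F=E$, and maintain a matching $a$-path from $F[P]$:

* If $F$ is not autonomous, take the unfolding edge and transport the path by (b) and (T).
* If $F$ is autonomous and the first $\tau$-segment of the path is nonempty, follow its first step in $L$, using (a).

The second move shortens a finite path. An infinite walk would therefore contain infinitely many unfolding edges and no visible action, contradicting $\tau$-groundedness. So the walk stops at an autonomous vertex $E_1$, with the first segment empty.

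Follow the middle step, if there is one, to reach $E_2$. Then treat the last $\tau$-segment by the same two moves, stopping when it is empty. This terminates for the same reason, at a vertex $E_3$.

We obtain $E\Rightarrow E_1\xrightarrow{(a)}E_2\Rightarrow E_3$ in $L$. Transport preserves the required $\approx$-classes, so $E_j\,B\,p_j$ for $j\in J$. This proves $P\approx Q$.

For the rooted statement, follow unfolding edges from $X$ to an autonomous vertex $E$. By (b), $P_X\simeq E[P]$ and $E[Q]\simeq Q_X$. By (a), the transitions of $E[P]$ and $E[Q]$ match step for step, with targets $E'[P]\approx E'\approx E'[Q]$. This satisfies the root condition of each of the four equivalences, so $E[P]\simeq E[Q]$. ∎

The proof also applies to languages without the recursion construct. There, lean congruence is ordinary congruence, which formats such as [3, 6] guarantee.

Milner's theorem on guarded sequential equations [12] is a special case. Give visible actions cost $1$, prefixing the modulus $n+|a|$, and choice the modulus $\min$. Give every other operator the modulus that is $\infty$ when all arguments are $\infty$ and $0$ otherwise. Then $D_k\ge k$.

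## 8. Full congruence fails for unrestricted recursion

We use "GSOS format" as in [8, 9]. It permits unguarded recursion and infinitely many premises.

**Theorem E.** There are TSSs in the GSOS format with unary operators $f,g$ such that $f(p)\equiv g(p)$ for every process $p$, but
$$F:=\langle X|X=f(X)\rangle\ \not\sqsubseteq\ \langle X|X=g(X)\rangle=:G .$$
Any one of the following can be achieved in addition:

(a) There are three actions and seven rules besides the recursion rules, and $F$ and $G$ are two-valued.

(b) The TSS is complete.

(c) There are finitely many actions and rules besides the recursion rules, and the language contains prefixing and choice.

*Proof.* All rules for $f$ and $g$ have target $0$, a constant without rules. A clause such as $a\leftarrow c,\neg b$ for an operator $h$ abbreviates
$$\frac{x\xrightarrow{c}y\qquad x\overset{b}{\nrightarrow}}{h(x)\xrightarrow{a}0}.$$

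Let $p(e)=1$ if $p$ has a certain $e$-transition, $p(e)=0$ if it has no possible one, and $p(e)=\frac12$ otherwise. Since $CT=\Phi(PT)$ and $PT=\Phi(CT)$, the values of $h(p)$ are computed from those of $p$ in Kleene's logic. Negation is $1-v$, the premises of a rule combine by minimum, and different rules combine by maximum. If $f(p)$ and $g(p)$ have the same values, then $f(p)\equiv g(p)$.

For (a) and (b), the signature is $\{0,f,g\}$. The actions are $b$, $c$ and $a_n$ for $n\in I$, where $I=\{0\}$ in (a) and $I=\mathbb N$ in (b). The rules, with all indices in $I$, are:
$$
\begin{array}{llllll}
f:& c\leftarrow\ ;\quad & b\leftarrow\neg a_n;\quad & a_n\leftarrow\{a_m\mid m\in I\}. \\[3pt]
g:& c\leftarrow\ ; & b\leftarrow b; & b\leftarrow\neg c; & a_0\leftarrow c,\neg b;\quad & a_{n+1}\leftarrow a_n .
\end{array}
$$
A recursive call has the same transitions as its unfolding. Repeatedly unfolding a process either reaches some $f(p)$ or $g(p)$, or reaches $0$, or goes on forever. In the last two cases the process has no possible transitions, and we call it *dead*.

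**(a)** List values in the order $(a_0,b,c)$. If $p$ has values $(x,y,z)$, then
$$f(p):\ (x,\,1-x,\,1),\qquad g(p):\ (1-m,\,m,\,1)\quad\text{with } m=\max(y,1-z).$$
So every process has values $(0,0,0)$ or $(v,1-v,1)$ for some $v$. Both operators send $(0,0,0)$ to $(0,1,1)$, and both fix $(v,1-v,1)$. Thus $f(p)\equiv g(p)$ for all $p$.

A derivation of an $a_0$-transition of $F$ would properly contain another one. So $F(a_0)=0$, and $F$ has values $(0,1,1)$.

Since $G(c)=1$, the rule $b\leftarrow\neg c$ is unavailable for $g(G)$. A derivation of a possible $b$-transition of $G$ would thus properly contain another one. So $G$ has values $(1,0,1)$, and $F\not\sqsubseteq G$.

**(b)** A process has *type $\mathsf A$* if $c$ and all $a_n$ have value $1$, and $b$ has value $0$. It has *type $\mathsf B$* if $b$ and $c$ have value $1$, and all $a_n$ have value $0$. By the rules, both operators preserve both types and send dead processes to type $\mathsf B$.

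We show that every process $p_0$ is dead or has one of these types. This gives both completeness and $f(p)\equiv g(p)$. As long as $p_i$ is not dead, unfold it to $h_i(p_{i+1})$ with $h_i\in\{f,g\}$. If this sequence ends, $p_0$ is dead or of type $\mathsf B$. Otherwise $p_i(c)=1$ for all $i$, and there are two cases.

*Eventually all $h_i$ equal $g$.* For large $i$, a derivation of a possible $b$-transition of $p_i$ properly contains one for $p_{i+1}$. So $p_i(b)=0$ for all large $i$. Then $p_i(a_0)=1$ for those $i$, and induction on $n$ gives $p_i(a_n)=1$. These $p_i$ have type $\mathsf A$, and hence so does $p_0$.

*Infinitely many $h_i$ equal $f$.* Let $i<j$ be consecutive positions of $f$. A derivation of a possible $a_n$-transition of $p_i$ properly contains one of an $a_{j-i-1}$-transition of $p_{i+1}$. That in turn contains one of an $a_0$-transition of $p_j$. By well-foundedness, all $a_n$ have value $0$ at every position of $f$. It follows that $p_{i+1}(a_{j-i-1})=0$, so $p_i(b)=1$. Thus $p_i$ has type $\mathsf B$, and hence so does $p_0$.

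In particular, $F$ has type $\mathsf B$ and $G$ has type $\mathsf A$.

**(c)** Take the actions $a,b$, the operators $0$, prefixing and choice, and the rules
$$
\begin{array}{lllll}
f:& a\leftarrow a;\quad & b\leftarrow\neg a.\\[3pt]
g:& a\leftarrow a; & a\leftarrow b,\neg b;\quad & b\leftarrow\neg a,b;\quad & b\leftarrow\neg a,\neg b .
\end{array}
$$
If $p$ has values $(x,y)$, then $f(p)$ has values $(x,1-x)$. The process $g(p)$ has values $(m,1-m)$ with $m=\max(x,\min(y,1-y))$.

We claim that $y=\frac12$ implies $x\ge\frac12$. This holds for $0$, for prefixed processes, and for processes headed by $f$ or $g$. The transitions of any process are the union of those of the processes of these forms that it reaches by unfolding and selecting summands. The implication is preserved by pointwise suprema, so the claim follows. Hence $m=x$, and $f(p)\equiv g(p)$.

As in (a), $F(a)=0$, so $F(b)=1$. We show by induction on $\lambda$ that $G$ has no transition in $CT_\lambda$. If it has none at earlier stages, then $PT_\lambda$ contains a $b$-transition of $G$ by the last rule for $g$, and then an $a$-transition by the second rule. For $CT_\lambda$, only the rule $a\leftarrow a$ remains available for $g(G)$, and it derives nothing. So $G$ has no certain transition, and $F\not\sqsubseteq G$. ∎

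Thus the groundedness hypothesis of Theorem A(3) cannot simply be dropped, and neither can the guardedness hypothesis of [9, Theorem 3]. I do not know whether a counterexample can be both complete and finite.
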